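\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PG}{\mathrm{PG}}

\title{The size of the Jena--Van de Voorde linear sets\\ by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jena and Van de Voorde constructed $\F_q$-linear sets of rank $k$ in
$\PG(l,q^h)$ with $q^{k-1}+\dots+q^{k-l}+1$ points. They found the size by
enumerating coprime tuples of polynomials. We prove their theorem in full by
a short double count of constant terms, with no greatest common divisors,
recurrences or induction. The same argument gives the weight distribution in
every dimension and shows that their degree condition is necessary.
\end{abstract}

\section{Introduction}

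We regard a point of $\PG(l,q^h)$ as a one-dimensional $\F_{q^h}$-subspace of
$\F_{q^h}^{\,l+1}$. An $\F_q$-subspace $U$ of $\F_{q^h}^{\,l+1}$ defines the
\emph{linear set} of all points $P$ with $P\cap U\neq0$. Its \emph{rank} is
$\dim U$, and the \emph{weight} of $P$ is $\dim(P\cap U)$. Here and below,
$\dim$ means dimension over $\F_q$.

Fix $l\ge1$, an element $\alpha\in\F_{q^h}\setminus\F_q$ of degree $s$ over
$\F_q$, and positive integers $t_1,\dots,t_{l+1}$ with sum $k$. With the
convention $\deg0=-\infty$, put
\[
 V=\{f=(f_1,\dots,f_{l+1})\in\F_q[X]^{l+1}:\ \deg f_i<t_i\text{ for all }i\}.
\]
Let $L$ be the linear set defined by $U=\{f(\alpha):f\in V\}$.

\begin{theorem}[Jena and Van de Voorde {\cite[Theorem 2.17]{JV}}]\label{main}
Suppose that
\begin{equation}\label{hyp}
 t_i+t_j\le s+1\qquad\text{for all }i\ne j.
\end{equation}
Then $L$ has rank $k$, and $|L|=q^{k-1}+q^{k-2}+\dots+q^{k-l}+1$.
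\end{theorem}

This size equals the lower bound of De Beule and Van de Voorde
\cite[Theorem 4.4]{DV} for linear sets of rank $k>l$ that meet some hyperplane
in a canonical subgeometry of that hyperplane. The construction extends
examples of Lunardon and Polverino \cite{LP}.

\paragraph{Known proofs.}
The proof in \cite{JV} has two stages.
\begin{enumerate}
\item[(A)] Each point of $L$ is represented by exactly one \emph{reduced}
tuple in $V$, meaning a tuple with greatest common divisor $1$ whose first
nonzero entry is monic \cite[Lemmas 2.3, 2.5, 2.15]{JV}.
\item[(B)] The reduced tuples are counted, by induction on the degree for
$l=1$, and then by induction on both $l$ and the degree
\cite[Lemmas 2.6, 2.16]{JV}.
\end{enumerate}
Stage (B) is a variant of a classical problem, solved by a sieve in
\cite{CSWZ} and by the Euclidean algorithm in \cite{BB}. The simplest solution
we know is that of Garc\'ia-Armas, Ghorpade and Ram
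\cite[Theorem 4.1 and Remark 4.2]{GGR}, who trace the idea to Knuth. One sorts
all tuples by the degree of their greatest common divisor to get a recurrence,
and then subtracts $q$ times the same recurrence with all degrees lowered by
one. Adapting this shortens (B), but still requires (A).

Ghorpade and Ram \cite[proof of Lemma 4.2]{GR} had used the same two stages,
in different language, for $l=1$ and $t_1=t_2=s/2$. The later papers
\cite{AS,NPSZ}, which generalise the construction, quote its size from
\cite{JV}. We know of no earlier proof of Theorem~\ref{main} that avoids
reduced tuples.

\paragraph{What is new.}
The proof in Section~\ref{sec:proof} removes both stages. From \cite{JV} we
keep only the observation that \eqref{hyp} turns a relation
$f_i(\alpha)g_j(\alpha)=f_j(\alpha)g_i(\alpha)$ into a polynomial identity.
The new step is to evaluate that identity at $X=0$. This shows that the tuples
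representing a given point have proportional constant terms, and a double
count inside $V$ then gives $|L|$. Besides linear algebra, the only fact used
is that $\alpha$ is not a root of a nonzero polynomial over $\F_q$ of degree
less than $s$.

Section~\ref{sec:more} gives two by-products, neither of which is needed for
Theorem~\ref{main}. First, the points of weight greater than $j$ form a linear
set of the same kind. This replaces the tables and summations by which the
weight distribution is found in \cite[Theorem 2.7 and Remark 2.19]{JV}.
Second, Theorem~\ref{main} has a converse.

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

By \eqref{hyp}, every $t_i$ is at most $s$. So $f\mapsto f(\alpha)$ is
injective on $V$, and $L$ has rank $\dim V=k$. For $P\in L$ consider the
nonzero $\F_q$-subspace $V_P=\{f\in V:f(\alpha)\in P\}$.

\medskip\noindent
\textbf{Claim.} \emph{The space $C_P=\{f(0):f\in V_P\}\subseteq\F_q^{\,l+1}$
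has dimension one.}

\medskip
Write a nonzero $f\in V_P$ as $X^mg$, where $g\in V$ and $g(0)\ne0$. Then
$g(\alpha)=\alpha^{-m}f(\alpha)\in P$, so $C_P\neq0$. Now take any
$f,g\in V_P$ and $i\ne j$. The polynomial $f_ig_j-f_jg_i$ vanishes at $\alpha$
and has degree at most $t_i+t_j-2<s$, so it is zero. Putting $X=0$ shows that
$f(0)$ and $g(0)$ are linearly dependent. This proves the claim.

\medskip
We compute $\sum_{P\in L}|V_P|$ in two ways. Each nonzero $f\in V$ lies in
exactly one $V_P$, and $0$ lies in all of them. Hence
\begin{equation}\label{first}
 \sum_{P\in L}|V_P|=q^k-1+|L|.
\end{equation}
On the other hand, $V$ contains $q^k-q^{k-l-1}$ tuples with $f(0)\neq0$. By
the claim, such tuples make up exactly the fraction $1-q^{-1}$ of each $V_P$.
Hence
\begin{equation}\label{second}
 \sum_{P\in L}|V_P|=\frac{q^k-q^{k-l-1}}{1-q^{-1}}
 =q^k+q^{k-1}+\dots+q^{k-l}.
\end{equation}
Comparing \eqref{first} and \eqref{second} gives
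$|L|=q^{k-1}+\dots+q^{k-l}+1$. \qed

\section{Two by-products}\label{sec:more}

\subsection*{The weight distribution}

For $j\ge0$ let
\[
 V^{(j)}=\{f\in V:\deg f_i<t_i-j\text{ for all }i\},
\]
and let $L_j\subseteq L$ be the linear set defined by
$\{f(\alpha):f\in V^{(j)}\}$. Put
\[
 k_j=\sum_i\max(t_i-j,0),\qquad n_j=|\{i:t_i>j\}|.
\]

\begin{proposition}\label{weights}
Assume \eqref{hyp}. The points of $L$ of weight greater than $j$ are exactly
the points of $L_j$. Hence, for $w\ge1$, there are $|L_{w-1}|-|L_w|$ points of
weight $w$. Moreover, $L_j$ is empty if $n_j=0$, and otherwise
\[
 |L_j|=1+\sum_{r=1}^{n_j-1}q^{k_j-r}.
\]
\end{proposition}

\begin{proof}
Fix $P\in L$ and put $W_j=V_P\cap V^{(j)}$. Then $P$ has weight $\dim W_0$,
and $P\in L_j$ if and only if $W_j\ne0$. The map $W_j\to C_P$,
$f\mapsto f(0)$, has kernel $XW_{j+1}$. If $W_j\neq0$, division by a power of
$X$ shows as before that this map is nonzero, so it has rank one by the claim.
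Thus $\dim W_0,\dim W_1,\dots$ decreases by exactly one at each step until it
reaches zero. Therefore $W_j\neq0$ if and only if $\dim W_0>j$.

The coordinates with $t_i\le j$ vanish on $V^{(j)}$. So $L_j$ is empty if
$n_j=0$ and is a single point if $n_j=1$. If $n_j\ge2$, delete the vanishing
coordinates and apply Theorem~\ref{main} to the remaining $n_j$ numbers
$t_i-j$, which are positive, satisfy \eqref{hyp} and have sum $k_j$.
\end{proof}

Take $l=1$ and $t_1\le t_2$. Then $|L_j|=q^{k-2j-1}+1$ for $0\le j<t_1$, so
there are $q^{k-2w+1}-q^{k-2w-1}$ points of weight $w$ for $1\le w<t_1$. The
point $\langle(0,1)\rangle$ has weight $t_2$, and no other point lies in
$L_{t_1}$. So the other $q^{t_2-t_1+1}$ points of $L_{t_1-1}$ have weight
$t_1$. Together with Theorem~\ref{main}, this is the whole of
\cite[Theorem 2.7]{JV}.

For $(t_1,t_2,t_3)=(2,3,4)$, the sets $L_0,L_1,L_2,L_3$ have sizes
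$q^8+q^7+1$, $q^5+q^4+1$, $q^2+1$ and $1$. The numbers of points of weights
$1,2,3,4$ are therefore
\[
 q^8+q^7-q^5-q^4,\qquad q^5+q^4-q^2,\qquad q^2,\qquad 1,
\]
in agreement with \cite[Example 2.21]{JV}.

\subsection*{The converse}

Without \eqref{hyp}, the rank of $L$ is $\sum_i\min(t_i,s)$. This equals $k$
exactly when every $t_i$ is at most $s$.

\begin{proposition}
Assume only that $t_i\le s$ for all $i$. Then
$|L|\le q^{k-1}+\dots+q^{k-l}+1$, with equality if and only if \eqref{hyp}
holds.
\end{proposition}

\begin{proof}
Equation \eqref{first} and the proof that $C_P\ne0$ remain valid. Counting the
tuples with $f(0)\neq0$ now gives
\[
 q^k-q^{k-l-1}=\sum_{P\in L}\bigl(1-q^{-\dim C_P}\bigr)|V_P|
 \ \ge\ (1-q^{-1})\bigl(q^k-1+|L|\bigr).
\]
This is the stated bound, and equality holds if and only if $\dim C_P=1$ for
all $P\in L$.

Theorem~\ref{main} gives equality under \eqref{hyp}. Conversely, suppose that
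equality holds, and fix $i\neq j$. Let $L'$ consist of the points of $L$ whose
coordinates vanish outside positions $i$ and $j$. After deleting the other
coordinates, $L'$ is the linear set with parameters $(t_i,t_j)$, and its
points have the same spaces $V_P$ and $C_P$ as in $L$. The equality criterion,
applied to $L'$, gives $|L'|=q^{t_i+t_j-1}+1$. But every point of $L'$ has
coordinates in $\F_q(\alpha)=\F_{q^s}$, so $|L'|\le q^s+1$. Hence
$t_i+t_j\le s+1$.
\end{proof}

\end{document}
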